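\documentclass[11pt]{article}
\usepackage{times,amsthm,amsmath,amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\def\SS{\mathcal S}
\def\J{\mathcal J}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\UU{\mathfrak U}
\def\CC{\mathfrak C}
\def\AA{\mathfrak A}
\def\Op{\mathfrak{Op}}
\def\BC{\mathsf{BC}^\infty}
\def\sp{\mathop{\mathrm{sp}}\nolimits}
\def\spe{\mathrm{sp}_{\mathrm{ess}}}
\def\ess{\mathrm{ess}}
\def\Ran{\mathop{\mathrm{Ran}}}
\def\om{\omega}
\def\ep{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Classical trajectories at infinity and the essential spectrum\\ of non-elliptic quantum Hamiltonians}
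\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the essential spectrum of $\Op(h)+V$, where $h$ is any real symbol whose derivatives of order at least two are bounded and $V$ is any element, self-adjoint or not, of Rieffel's algebra of phase-space anisotropic operators. Neither ellipticity nor semiboundedness is required. The answer is the union, without closure, of the spectra of a family of asymptotic Hamiltonians. Besides limits of translates, this family contains Floquet Hamiltonians carried by fast classical trajectories. Both inclusions can fail if the derivatives of $h$ are allowed to grow, however slowly.
\end{abstract}

\section{Introduction}

In \cite{Ma1}, Marius M\u antoiu derived from Rieffel's deformation theory \cite{Rie} a formula for the essential spectrum of bounded pseudodifferential operators which are anisotropic in all the directions of phase space. He also pointed out the need for a version with unbounded symbols. In this article we obtain such a version for all real symbols whose derivatives of order at least two are bounded. It requires asymptotic Hamiltonians of a new type.

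Let $\Xi=\R^n\times\R^n$ and $\HH=L^2(\R^n)$. We write $\Op$ for the Weyl quantization, $Q_j$ and $D_j=-i\partial_j$ for positions and momenta, and $W(x,\xi)=e^{i(\xi\cdot Q-x\cdot D)}$ for the Weyl system. Let $\BC(\Xi)$ be the space of smooth functions which are bounded with all their derivatives, and let $\CC$ be the norm closure of $\Op[\BC(\Xi)]$. This is the Rieffel quantization of the algebra of bounded uniformly continuous functions, and it contains all the operators studied in \cite{Ma1}. It consists of the bounded operators $V$ for which $X\mapsto W(X)^*VW(X)$ is norm continuous \cite[Prop.~3.1]{Ma2}. The formula of \cite[Thm.~3.7]{Ma1} has the form
\begin{equation}\label{old}
\spe(H)=\overline{\bigcup_\om\sp(H_\om)},
\end{equation}
where the $H_\om$ are limits of $W(X)^*HW(X)$ as $X$ goes to infinity. It is the phase-space counterpart of results such as those in \cite{GI,HM,LaS}.

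Two improvements are known. M\u antoiu \cite{Ma2} proved \eqref{old} for self-adjoint operators {\it affiliated} to $\CC$, that is, with resolvent in $\CC$. Fulsche and Hagger \cite{FH}, building on Lindner and Seidel \cite{LS}, removed the closure for the Toeplitz algebra of the Fock space, which is unitarily equivalent to $\CC$ \cite{Fu}. See also \cite{Ge,SW}. Without affiliation the formula is false. For the Stark Hamiltonian $D^2+Q$ in $L^2(\R)$, the translates of the resolvent tend strongly to zero at infinity, so the right hand side of \eqref{old} is empty, whereas the spectrum is $\R$. Georgescu \cite[Rem.~1.8]{Ge} mentions this operator as one to which localization at infinity does not apply.

Let $S^{(2)}$ be the space of smooth real functions on $\Xi$ whose derivatives of order $\ge2$ are bounded. We are going to study
\begin{equation}\label{class}
H=H_0+V,\qquad H_0=\Op(h),\quad h\in S^{(2)},\quad V\in\CC .
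\end{equation}
The class contains all real polynomials of degree at most two, with arbitrary perturbations from $\CC$. It contains $p(D)+w(Q)$ if the real functions $p,w$ have Lipschitz gradients, since convolution with an even mollifier changes them by bounded Lipschitz functions. Constant magnetic fields are also allowed. Our main result, Theorem \ref{main}, is the equality
\begin{equation}\label{new}
\spe(H)=\bigcup_{\om\ {\rm slow}}\sp(H_\om)\ \cup\bigcup_{\om\ {\rm fast}}\sp(H_\om).
\end{equation}
Here $\om=(X_k)$ is a sequence diverging in $\Xi$. It is {\it slow} if $h$ and $\nabla h$ are bounded along it, and then $H_\om$ is a limit of translates. It is {\it fast} if $h(X_k)=0$ and $|\nabla h(X_k)|\to\infty$. Then one degree of freedom turns into the time along the classical trajectories of the points $X_k$, and
\begin{equation}\label{floq}
H_\om=-i\partial_t+\Op\big(r_\om(t,\cdot)\big)+V_\om(t)\qquad\hbox{in}\quad L^2\big(I_\om;L^2(\R^{n-1})\big).
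\end{equation}
The coefficients are obtained by averaging along the trajectories. If these come back within a bounded distance of $X_k$ after a time $\tau$, then $I_\om=(0,\tau)$, there is a twisted periodic boundary condition, and a monodromy operator gives the spectrum. Otherwise $I_\om=\R$.

The case $h=0$ is the theorem of \cite{Ma1}, in the closure-free form which follows from \cite{FH}. We show that an operator \eqref{class} is affiliated to $\CC$ exactly when there is no fast sequence. So the second union in \eqref{new} accounts for precisely those operators \eqref{class} which \cite{Ma2,FH} leave out. When they are self-adjoint, every gap in their essential spectrum has length at most $\sup\|h''\|$, whatever the size of $V$, and this bound is attained.

Section \ref{two} constructs the operators $H_\om$ and shows that they come from representations of a $C^*$-algebra containing the resolvent of $H$. We superpose wave packets along trajectories, a classical way of building quasimodes \cite{PU}. Operators of the form \eqref{floq} go back to Howland \cite{Ho}, the averaging of a perturbation along a periodic flow to Weinstein \cite{We}, and the link between non-periodic trajectories and the absence of gaps to Helton \cite{He}. Our monodromy is an analog at infinity of the semiclassical one of Sj\"ostrand and Zworski \cite{SZ}.

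In Section \ref{norms} we prove that these representations detect the essential norm. Vectors are localized in tubes around trajectories, whose Euclidean diameters are unbounded. The partition of unity follows the idea of Roe's proof of property A for warped spaces \cite{Ro}, and the closure is removed by the nested localization of \cite{LS} (see \cite{HLS} for norms). Section \ref{spectra} contains \eqref{new} and its consequences, and Section \ref{examples} some examples.

In Section \ref{sharp} we show that no unbounded rate of growth can be allowed for the derivatives of $h$. Special classes of faster growing symbols may still have a formula of their own. We do not treat unbounded imaginary parts, nor general variable magnetic fields.

\section{Asymptotic Hamiltonians}\label{two}

\subsection{Symbols and propagators}

We fix a free ultrafilter $\UU$ on $\mathbb N$, and $\lim_k$ always denotes the limit along $\UU$. Scalar products are linear in the second argument, and $\<X\>=(1+|X|^2)^{1/2}$.

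Let $|\phi|_N^2=\sum_B\|B\phi\|^2$, where $B$ runs over the products of at most $N$ of the operators $Q_j,D_j$, and let $\SS_N$ be the corresponding Hilbert space. The embeddings $\SS_{N+1}\subset\SS_N$ are compact, and $\SS=\bigcap_N\SS_N$ is the Schwartz space. We use the following standard facts \cite{Fo}. If the derivatives of $a$ of order $\ge j$ are bounded, then $\Op(a):\SS_{N+j}\to\SS_N$ is bounded, in terms of finitely many of these bounds and of the lower derivatives at $0$. This follows from Taylor's formula and the Calder\'on--Vaillancourt Theorem. One also has
\begin{equation}\label{weyl}
W(X)^*\Op(a)W(X)=\Op\big(a(X+\cdot)\big),\qquad
|\<\psi,W(X)\phi\>|\le C_N\<X\>^{-N}|\psi|_N|\phi|_N .
\end{equation}
Finally, for a fixed unit vector $\varphi\in\SS$, the formula
$$
(G\phi)(X)=(2\pi)^{-n/2}\<W(X)\varphi,\phi\>
$$
defines an isometry $G:\HH\to L^2(\Xi)$.

We give $S^{(2)}$ the seminorms $|a(0)|+|\nabla a(0)|$ and $\|\partial^\alpha a\|_\infty$, $|\alpha|\ge2$. A measurable function $q:\R\times\Xi\to\R$ is {\it admissible} if $\{q(t,\cdot):|t|\le b\}$ is bounded in $S^{(2)}$ for every $b$. If the $q_k$ are admissible with common bounds, then $\<Z\>^{-2}q_k$ has a weak$^*$ limit along $\UU$ in each $L^\infty([-b,b]\times\Xi)$. This defines the {\it weak limit} $q$ of $q_k$. It is admissible after a change on a null set. By equicontinuity in $Z$, the function $q(\cdot,Z)$ is the local weak$^*$ limit of $q_k(\cdot,Z)$ for each $Z$. The same remarks apply with $\BC(\Xi)$ in place of $S^{(2)}$.

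The first part of the next lemma is well known, cf. \cite{Ta}.

\begin{Lemma}\label{prop}
Let $q$ be admissible. For each $\phi\in\SS$ there is a unique $u\in C(\R;\SS)$ with
$$
u(t)=\phi-i\int_0^t\Op\big(q(s,\cdot)\big)u(s)\,ds .
$$
One has $u(t)=E(t)\phi$, where the propagator $E(t)$ is unitary. For $|t|\le b$, the operators $E(t)^{\pm1}$ are bounded on $\SS_N$ in terms of $N$, $b$ and the bounds for $q$.

If the $q_k$ are admissible with common bounds and have weak limit $q$, then $\lim_kE_k(t)=E(t)$ strongly on each $\SS_N$, locally uniformly in $t$.
\end{Lemma}

\begin{proof}
Let $B$ be as in the definition of $|\cdot|_N$. Each term of $[B,\Op(q(t,\cdot))]$ is a product of at most $N-1$ operators $Q_j,D_j$ and of the quantization of a first derivative of $q$. So the commutator maps $\SS_N$ to $\HH$. Since $\Op(q(t,\cdot))$ is symmetric, a solution has constant norm and satisfies $\big|\frac d{dt}|u|_N^2\big|\le C|u|_N^2$. This gives uniqueness and the bounds.

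Solutions $u_k$ for $q_k$ with a common initial value are thus locally bounded and Lipschitz in every $\SS_N$, uniformly in $k$. By the Arzel\`a--Ascoli Theorem, $u=\lim_ku_k$ exists in $C(\R;\SS)$. For $\psi\in\SS$, we may replace $u_k$ by $u$ in $\lim_k\int_0^t\<\psi,\Op(q_k(s,\cdot))u_k(s)\>ds$. The result is the integral of $q_k$ against a fixed Wigner function, rapidly decreasing in $Z$. Hence $u$ solves the equation for $q$.

For existence, apply this to $q_k=\chi(Z/k)q$, with $\chi\in C_c^\infty(\Xi)$ real and equal to $1$ near $0$. These functions have common bounds. Their quantizations are bounded on each $\SS_N$, so the equations can be solved by iteration. Since the initial time is arbitrary, $E(t)$ maps $\SS$ onto $\SS$.
\end{proof}

In particular $\Op(h)$ generates a unitary group preserving $\SS$. So it is essentially self-adjoint on $\SS$ (see also \cite{FL}), and $H_0$ denotes its closure.

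\begin{Lemma}\label{ell}
For $a\in S^{(2)}$ and $\phi\in\SS$ one has
$$
\big\|\<\nabla a\>^{-1}\big(G\,\Op(a)\phi-a\,G\phi\big)\big\|_{L^2(\Xi)}\le C\|\phi\|,
$$
where $C$ depends only on the bounds for the derivatives of $a$ of order $\ge2$.
\end{Lemma}

\begin{proof}
By \eqref{weyl}, the function under the norm is $(2\pi)^{-n/2}\<W(X)\varphi_X,\phi\>$, where
$$
\varphi_X=\<\nabla a(X)\>^{-1}\Op\big(a(X+\cdot)-a(X)\big)\varphi
$$
stays in a bounded subset of $\SS$. Writing $\phi=G^*G\phi$, we bound it by $C\<\cdot\>^{-2n-1}*|G\phi|$.
\end{proof}

\subsection{The classical flow at infinity}

From now on $h\in S^{(2)}$ is fixed. We set
$$
L=\sup_X\|h''(X)\|,\qquad \delta=(3L+1)^{-1}.
$$
Let $\Phi_t$ be the flow of $\dot x=\partial_\xi h$, $\dot\xi=-\partial_xh$. It preserves $h$ and Lebesgue measure, and its Lipschitz constant is at most $e^{L|t|}$. For $X\in\Xi$ we write $X(t)=\Phi_tX$ and $M=|\nabla h(X)|$. Since $|\ddot X(t)|\le L|\dot X(t)|$,
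\begin{equation}\label{speed}
e^{-L|t|}M\le|\dot X(t)|=|\nabla h(X(t))|\le e^{L|t|}M .
\end{equation}
The role of balls will be played by the {\it tubes}
$$
\T(X,b)=\{Y\in\Xi:\ |Y-X(t)|\le b\ \hbox{ for some }\ t\in[-b,b]\}.
$$

\begin{Lemma}\label{geo}
\begin{enumerate}
\item[(i)] If $|t-s|\le\delta$, then $|X(t)-X(s)|\ge\frac12|t-s|\,|\dot X(s)|$.
\item[(ii)] One has $M\int_{-b}^b\<X(t)-Y\>^{-3/2}dt\le C_b$ for all $X,Y\in\Xi$.
\item[(iii)] If $M^2>4L|h(X)|$, there is $X'$ with $h(X')=0$, $|X'-X|\le2|h(X)|/M$ and $|\nabla h(X')|\ge M/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $|t-s|\le\delta$ one has $|\dot X(t)-\dot X(s)|\le(e^{1/3}-1)|\dot X(s)|\le\frac12|\dot X(s)|$.

(ii) On a subinterval of length at most $\delta$, let $s$ minimize $|X(\cdot)-Y|$. On this subinterval
$$
|X(t)-Y|\ge\tfrac12|X(t)-X(s)|\ge\tfrac14e^{-Lb}M|t-s|,
$$
and it remains to integrate.

(iii) Within distance $2|h(X)|/M$ of $X$, the gradient differs from $\nabla h(X)$ by less than $M/2$. Moving from $X$ in one of the directions $\pm\nabla h(X)$, we reach a zero of $h$ within this distance.
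\end{proof}

\begin{Definition}
Let $\om=(X_k)$ be a sequence in $\Xi$ with $|X_k|\to\infty$, and put $M_k=|\nabla h(X_k)|$.
\begin{enumerate}
\item It is {\it slow} if $h(X_k)$ and $M_k$ are bounded. It is {\it fast} if $h(X_k)=0$ and $M_k\to\infty$. The set of all slow and fast sequences is denoted by $\Omega$.
\item If $\om$ is fast, $\Lambda_\om$ is the set of the numbers $\lim_kt_k$, where $(t_k)$ is a bounded real sequence such that $X_k(t_k)-X_k$ is bounded. We call $\om$ {\it open} if $\Lambda_\om=\{0\}$, and {\it closed} otherwise.
\end{enumerate}
\end{Definition}

The lower bound in the next lemma is a version of Yorke's bound for periods \cite{Yo}.

\begin{Lemma}\label{period}
If $\om$ is closed, then $\Lambda_\om=\tau\Z$ with $\tau\ge2\pi/L$.
\end{Lemma}

\begin{proof}
Since $|X_k(t-s)-X_k|\le e^{L|s|}|X_k(t)-X_k(s)|$, the set $\Lambda_\om$ is a group. It is discrete by Lemma \ref{geo}(i), so it equals $\tau\Z$ with $\tau>0$.

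The curves $(X_k(\cdot)-X_k)/M_k$ are locally bounded in $C^2$. Their limit $\zeta$ along $\UU$ satisfies $|\dot\zeta(0)|=1$, $|\ddot\zeta|\le L|\dot\zeta|$ a.e., $\zeta(\tau)=\zeta(0)$ and $\dot\zeta(\tau)=\dot\zeta(0)$. Wirtinger's inequality for $\dot\zeta$ on $[0,\tau]$ gives $2\pi/\tau\le L$.
\end{proof}

We now attach a moving frame to the trajectory of any point $X$. Write $Z=(y,\eta)\in\Xi$. Choose an orthogonal symplectic matrix $O$ with $\nabla h(X)\cdot OZ=My_1$, and set $F(t)=d\Phi_t(X)O$. Since $\Phi_t$ preserves $h$ and its Hamiltonian vector field,
\begin{equation}\label{frame}
\nabla h(X(t))\cdot F(t)Z=My_1,\qquad \dot X(t)=-MF(t)e,
\end{equation}
where $e$ is the unit vector of the $\eta_1$ axis.

Let $\mu(0)$ be a metaplectic operator associated to $O$, and let $\mu(t)$ solve
$$
i\dot\mu=\Op\big(\tfrac12h''(X(t))Z\cdot Z\big)\mu .
$$
Then $\mu(t)^*\Op(a)\mu(t)=\Op(a\circ F(t))$, by metaplectic covariance \cite{Fo}. So the operators $\mu(t)^{\pm1}$ are bounded on $\SS_N$, uniformly for $X\in\Xi$ and $|t|\le b$. Set
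$$
U(t)=e^{i\theta(t)}W(X(t))\mu(t),\qquad
\theta(t)=\int_0^t\Big(\tfrac12X(s)\cdot\nabla h(X(s))-h(X)\Big)ds .
$$
The Weyl relations give
$$
i\frac d{dt}W(X(t))=W(X(t))\,\Op\Big(\nabla h(X(t))\cdot\big(Z+\tfrac12X(t)\big)\Big).
$$
Consequently, on $\SS$,
\begin{align}
U(t)^*\Op(a)U(t)&=\Op\big(a(X(t)+F(t)\,\cdot\,)\big),\label{cov}\\
i\dot U(t)&=U(t)\,\Op\big(h(X)+My_1+\tfrac12h''(X(t))F(t)Z\cdot F(t)Z\big).\label{der}
\end{align}
It follows that
\begin{equation}\label{exact}
e^{-itH_0}U(0)=U(t)E(t),
\end{equation}
where $E(t)$ is the propagator of the Taylor remainder
\begin{equation}\label{rem}
r(t,Z)=h\big(X(t)+F(t)Z\big)-h(X)-My_1-\tfrac12h''(X(t))F(t)Z\cdot F(t)Z .
\end{equation}
This function is admissible, with bounds independent of $X$. From \eqref{weyl} and Lemma \ref{prop} we get, for $|s|,|t|\le b$ and all $X,Y$,
\begin{align}
|\<U(s)\psi,U(t)\phi\>|&\le C_b\<X(t)-X(s)\>^{-2}|\psi|_2|\phi|_2,\label{overlap}\\
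|\<W(Y)\varphi,e^{-itH_0}W(X)\varphi\>|&\le C_{b,N}\<Y-\Phi_tX\>^{-N}.\label{kernel}
\end{align}

For a fast sequence, an index $k$ marks the objects attached to $X_k$. Given $v\in\BC(\Xi)$, we put $v_k(t,Z)=v(X_k(t)+F_k(t)Z)$.

\begin{Lemma}\label{aver}
If $\om$ is fast, the weak limits $r_\infty$ of $r_k$ and $v_\infty$ of $v_k$ do not depend on $\eta_1$.
\end{Lemma}

\begin{proof}
Let $\rho_k(t,Z)=h(X_k(t)+F_k(t)Z)-h(X_k(t))-\nabla h(X_k(t))\cdot F_k(t)Z$. By \eqref{frame},
\begin{align*}
\partial_tv_k&=-M_k\partial_{\eta_1}v_k+\nabla v(X_k(t)+F_kZ)\cdot\dot F_kZ,\\
\partial_t\rho_k&=-M_k\partial_{\eta_1}r_k+\big[\nabla h(X_k(t)+F_kZ)-\nabla h(X_k(t))\big]\cdot\dot F_kZ .
\end{align*}
The functions $v_k$, $\rho_k$ and the last terms on the right are locally bounded, uniformly in $k$. Divide by $M_k$ and pass to the limit in the sense of distributions.
\end{proof}

\subsection{Families of Hamiltonians and representations}\label{repr}

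To each $\om\in\Omega$ we associate a Hilbert space $\HH_\om$, a self-adjoint operator $H_{0,\om}$ and, for $V=\Op(v)$ with $v\in\BC(\Xi)$, a bounded operator $V_\om$.

If $\om$ is slow, let $h_\om=\lim_kh(X_k+\cdot)\in S^{(2)}$ and $v_\om=\lim_kv(X_k+\cdot)$. We set
$$
\HH_\om=\HH,\qquad H_{0,\om}=\Op(h_\om),\qquad V_\om=\Op(v_\om).
$$

Suppose now that $\om$ is fast. Let $\HH'=L^2(\R^{n-1})$, with $\HH'=\mathbb C$ if $n=1$. Let $\gamma:\SS_2\to\HH'$ be the restriction to the hyperplane $y_1=0$. By Fourier inversion,
\begin{equation}\label{trace}
\int_\R\<e^{-i\sigma Q_1}\psi,\phi\>\,d\sigma=2\pi\<\gamma\psi,\gamma\phi\>,\qquad\psi,\phi\in\SS_2 .
\end{equation}
Let $r_\om,v_\om$ be the restrictions of $r_\infty,v_\infty$ to $y_1=\eta_1=0$. Let $E_\infty(t)$ and $E_\om(t)$ be the propagators of $r_\infty$ in $\HH$ and of $r_\om$ in $\HH'$. By Lemma \ref{aver}, the definition of $\Op$ and the uniqueness in Lemma \ref{prop},
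\begin{equation}\label{reduce}
\gamma\,\Op(v_\infty(t,\cdot))=\Op(v_\om(t,\cdot))\,\gamma,\qquad \gamma E_\infty(t)=E_\om(t)\gamma .
\end{equation}
If $\om$ is closed, we choose a bounded sequence $(\tau_k)$ such that $\lim_k\tau_k=\tau$ and $X_k(\tau_k)-X_k$ is bounded. We set $\Gamma_k=U_k(0)^*U_k(\tau_k)$.

\begin{Lemma}\label{hol}
The limit $\Gamma=\lim_k\Gamma_k$ exists strongly on each $\SS_N$ and is invertible there. There is a unique unitary operator $\Gamma_\om$ in $\HH'$ with $\gamma\Gamma=\Gamma_\om\gamma$.
\end{Lemma}

\begin{proof}
Up to a phase, $\Gamma_k=\mu_k(0)^*W(X_k(\tau_k)-X_k)\mu_k(\tau_k)$. So the $\Gamma_k^{\pm1}$ are uniformly bounded on each $\SS_N$. By compactness of the embeddings they have strong limits, which are inverse to each other and unitary in $\HH$.

By \eqref{cov}, the symbol of $\Gamma_k^*Q_1\Gamma_k$ is the affine function
$$
l_k(Z)=M_k^{-1}\nabla h(X_k)\cdot\big(X_k(\tau_k)+F_k(\tau_k)Z-X_k\big).
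$$
Expand $h(X_k(\tau_k)+F_k(\tau_k)Z)$ around $X_k$ and around $X_k(\tau_k)$. This gives $M_kl_k(Z)=M_ky_1+O(\<Z\>^2)$. Hence $\Gamma$ commutes with $Q_1$. By \eqref{trace}, $\|\gamma\Gamma^{\pm1}\phi\|=\|\gamma\phi\|$ for $\phi\in\SS_2$, and the claim follows.
\end{proof}

We put $I_\om=\R$ if $\om$ is open, $I_\om=(0,\tau)$ if $\om$ is closed, and $\HH_\om=L^2(I_\om;\HH')$. Let $\mathsf D$ be the self-adjoint operator $-i\partial_t$ on $H^1(I_\om;\HH')$, with the boundary condition $w(0)=\Gamma_\om E_\om(\tau)w(\tau)$ in the closed case. Regarding $E_\om$ as a multiplication operator in $\HH_\om$, we define
$$
H_{0,\om}=E_\om\,\mathsf D\,E_\om^*,\qquad (V_\om u)(t)=\Op\big(v_\om(t,\cdot)\big)u(t).
$$
Thus $H_{0,\om}$ is the realization of $-i\partial_t+\Op(r_\om(t,\cdot))$, with $u(0)=\Gamma_\om u(\tau)$ in the closed case. Everything below holds for any choice of the frames and of the times $\tau_k$.

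To compare these operators with $H$, we use the maps
$$
J_ku=\Big(\frac{M_k}{2\pi}\Big)^{1/2}\int_\R U_k(t)u(t)\,dt ,
$$
defined on the space $\mathcal D$ of compactly supported elements of $L^2(\R;\SS_2)$. By \eqref{overlap}, Lemma \ref{geo}(ii) and Schur's test,
\begin{equation}\label{Jbound}
\|J_ku\|\le C_b\|u\|_{L^2(\R;\SS_2)}\qquad\hbox{if $u$ is supported in $[-b,b]$}.
\end{equation}

\begin{Lemma}\label{inner}
Let $\om$ be fast and let $K\subset I_\om$ be a compact interval. Let $w\in L^2(K;\SS_2)$, and let $(u_k)$ be bounded in $L^2(K;\SS_2)$, with weak limit $u$ along $\UU$. Then
$$
\lim_k\<J_kw,J_ku_k\>=\int_K\<\gamma w(t),\gamma u(t)\>\,dt .
$$
\end{Lemma}

\begin{proof}
By \eqref{Jbound} we may assume that $w\in C(\R;\SS)$, with support in $K$. It is then enough to prove that
\begin{equation}\label{unif}
\lim_k\frac{M_k}{2\pi}\int_K\<U_k(s)w(s),U_k(t)\phi\>\,ds=\<\gamma w(t),\gamma\phi\>,
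\end{equation}
uniformly for $t\in K$ and $|\phi|_2\le1$. We fix $R>0$ and split the integral into three parts.

Consider first $|s-t|\ge\delta$. Let $d_k$ be the minimum of $|X_k(s)-X_k(t)|$ over such pairs in $K$. Then $\lim_kd_k=\infty$. Otherwise $\Lambda_\om$ would contain a number between $\delta$ and the length of $K$, which is impossible since $K\subset I_\om$. By \eqref{overlap} and Lemma \ref{geo}(ii), this part is $O(\<d_k\>^{-1/2})$.

The part $R/M_k\le|s-t|\le\delta$ is $O(1/R)$, by \eqref{overlap}, \eqref{speed} and Lemma \ref{geo}(i).

In the remaining part we put $s=t+\sigma/M_k$, with $|\sigma|\le R$. Since $h(X_k)=0$, Duhamel's formula and \eqref{der} give
$$
\|U_k(t+\sigma/M_k)\psi-U_k(t)e^{-i\sigma Q_1}\psi\|\le C_RM_k^{-1}|\psi|_2 .
$$
So this part converges uniformly to $\frac1{2\pi}\int_{-R}^R\<e^{-i\sigma Q_1}w(t),\phi\>d\sigma$. By \eqref{trace} and \eqref{weyl}, this equals $\<\gamma w(t),\gamma\phi\>+O(1/R)$. Letting $R\to\infty$ proves \eqref{unif}.
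\end{proof}

Let $\HH^\UU$ be the ultrapower of $\HH$. It is the Hilbert space of classes $[\phi_k]$ of bounded sequences, with scalar product $\lim_k\<\psi_k,\phi_k\>$. A bounded operator $A$ acts on it by $[A][\phi_k]=[A\phi_k]$.

\begin{Proposition}\label{embed}
For every $\om\in\Omega$ there is an isometry $\J:\HH_\om\to\HH^\UU$ with the following properties, for all $g\in C_0(\R)$ and $V\in\Op[\BC(\Xi)]$.
\begin{enumerate}
\item[(a)] $[A]\J=0$ if $A$ is compact.
\item[(b)] $[g(H_0)]\J=\J g(H_{0,\om})$.
\item[(c)] $\J^*[V]\J=V_\om$, and $[g(H_0)V]$ leaves $\Ran\J$ invariant.
\item[(d)] If $b>0$ and the $f_k\in L^2(\Xi)$ are unit vectors supported in $\T(X_k,b)$, then $[g(H_0)G^*f_k]\in\Ran\J$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By density we may assume that $g(\lambda)=\int\check g(s)e^{-is\lambda}ds$ with $\check g\in C_c^\infty(\R)$.

Let $\om$ be slow, and set $\J\phi=[W(X_k)\phi]$. Then (a) follows from \eqref{weyl}, and (b) from Lemma \ref{prop} applied to $q_k=h(X_k+\cdot)$. For $\phi\in\SS$, the sequence $\Op(v(X_k+\cdot))\phi$ is bounded in $\SS_1$, so it converges along $\UU$ in norm to $V_\om\phi$. This gives (c). The tubes in (d) lie in balls of fixed radius around $X_k$. So $W(X_k)^*G^*f_k$ is bounded in $\SS_1$ and $[G^*f_k]\in\Ran\J$, which gives (d).

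Let $\om$ be fast. By Lemma \ref{inner} and \eqref{Jbound}, there is a unique isometry $\J$ such that
$$
\J(\gamma u)=[J_ku]\qquad\hbox{for all $u\in\mathcal D$ supported in $\overline{I_\om}$}.
$$

(a) For $\phi\in\SS$ and $u\in C_c(I_\om;\SS)$, \eqref{weyl} and Lemma \ref{geo}(ii) give $\<\phi,J_ku\>=O(M_k^{-1/2})$. So $J_ku$ tends weakly to zero.

(b) For $w\in\mathcal D$ we set, using \eqref{exact},
$$
\tilde J_kw=J_k(E_kw)=\Big(\frac{M_k}{2\pi}\Big)^{1/2}\int_\R e^{-itH_0}U_k(0)w(t)\,dt,\qquad \tilde Jw=[\tilde J_kw].
$$
Clearly
\begin{equation}\label{conv}
g(H_0)\tilde J_kw=\tilde J_k(\check g*w).
\end{equation}
By Lemma \ref{prop}, $\lim_kE_kw=E_\infty w$ in $L^2(\R;\SS_2)$. Hence \eqref{Jbound} and \eqref{reduce} give $\tilde Jw=\J E_\om\gamma w$ if $w$ is supported in $\overline{I_\om}$.

If $\om$ is closed, \eqref{exact} gives $e^{-i\tau_kH_0}U_k(0)=U_k(0)\Gamma_kE_k(\tau_k)$. Therefore
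$$
\tilde J_k\big(w(\cdot-\tau_k)\big)=\tilde J_k\big(\Gamma_kE_k(\tau_k)w\big).
$$
By \eqref{Jbound} and Lemmas \ref{prop} and \ref{hol}, we get in the limit
$$
\tilde J\big(w(\cdot-\tau)\big)=\tilde J\big(\Gamma E_\infty(\tau)w\big).
$$
We cut $w$ into pieces supported in the intervals $[j\tau,(j+1)\tau]$ and use this relation to move them to $[0,\tau]$. The outcome is
\begin{equation}\label{Pi}
\tilde Jw=\J E_\om\Pi w,\qquad (\Pi w)(t)=\sum_{j\in\Z}\big(\Gamma_\om E_\om(\tau)\big)^j\gamma w(t+j\tau),\quad t\in I_\om .
\end{equation}
In the open case the first equality holds with $\Pi=\gamma$.

In both cases $\Pi$ has dense range and $\Pi(w(\cdot-s))=e^{-is\mathsf D}\Pi w$. Indeed, in the closed case $e^{-is\mathsf D}$ translates the extension to $\R$ determined by $f(t)=\Gamma_\om E_\om(\tau)f(t+\tau)$, and the sum in \eqref{Pi} satisfies this relation. Thus $\Pi(\check g*w)=g(\mathsf D)\Pi w$, and (b) follows from \eqref{conv} and \eqref{Pi}.

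For (c) and (d) we first show that
\begin{equation}\label{comp}
(u_k)\ \hbox{bounded in}\ L^2([-b,b];\SS_3)\quad\Longrightarrow\quad[g(H_0)J_ku_k]\in\Ran\J .
\end{equation}
The functions $\check g*(E_k^{-1}u_k)$ are bounded in $C^1(\R;\SS_3)$ and are supported in a fixed interval. So they converge along $\UU$ in $L^2(\R;\SS_2)$ to some $w\in\mathcal D$. By \eqref{conv} and \eqref{Jbound}, $[g(H_0)J_ku_k]=\tilde Jw$. This belongs to $\Ran\J$ by \eqref{Pi}.

(c) Let $u\in C_c(I_\om;\SS)$. By \eqref{cov}, $VJ_ku=J_ku_k$ with $u_k(t)=\Op(v_k(t,\cdot))u(t)$. This sequence is bounded in $L^2(\R;\SS_3)$ and has weak limit $\Op(v_\infty(t,\cdot))u(t)$. The first claim follows from Lemma \ref{inner} and \eqref{reduce}, the second from \eqref{comp}.

(d) Let $B_{k,t}$ be the ball of center $X_k(t)$ and radius $b+1$. Let $m_k(Y)$ be the measure of the set of $t\in[-b-1,b+1]$ such that $Y\in B_{k,t}$. By \eqref{speed}, $m_k\ge c/M_k$ on $\T(X_k,b)$ for large $k$. For $|t|\le b+1$, put $f_{k,t}=1_{B_{k,t}}f_k/m_k$ on the tube and $f_{k,t}=0$ elsewhere. Then
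$$
\int f_{k,t}\,dt=f_k,\qquad\int\|f_{k,t}\|^2dt=\int_{\T(X_k,b)}\frac{|f_k|^2}{m_k}\le\frac{M_k}c .
$$
Hence $G^*f_k=J_ku_k$, with $u_k(t)=(2\pi/M_k)^{1/2}U_k(t)^*G^*f_{k,t}$. The vectors $U_k(t)^*W(Y)\varphi$ with $Y\in B_{k,t}$ are uniformly bounded in $\SS_3$. So $|u_k(t)|_3\le CM_k^{-1/2}\|f_{k,t}\|$, and \eqref{comp} applies.
\end{proof}

By (c), the map $V\mapsto V_\om$ extends to a linear contraction on $\CC$ which preserves adjoints, and (c) remains true on $\CC$. If $\om$ is fast, $V_\om$ is still the multiplication by a bounded operator valued function $V_\om(t)$. The {\it asymptotic Hamiltonians} of $H=H_0+V$ are
$$
H_\om=H_{0,\om}+V_\om,\qquad\om\in\Omega .
$$

For fast $\om$ the map $V\mapsto V_\om$ is an average, so we have to change the algebra in order to get representations. Let $\AA$ be the $C^*$-algebra generated by the operators $g_1(H_0)Vg_2(H_0)$, with $g_1,g_2\in C_0(\R)$ and $V\in\CC$. If $h=0$, then $\AA=\CC$.

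\begin{Corollary}\label{pi}
The map $\pi_\om(A)=\J^*[A]\J$ is a representation of $\AA$ in $\HH_\om$, and $[A]\J=\J\pi_\om(A)$. If $|{\rm Im}\,z|>\|V\|$, then $(H-z)^{-1}\in\AA$ and $\pi_\om\big((H-z)^{-1}\big)=(H_\om-z)^{-1}$.
\end{Corollary}

\begin{proof}
The set of generators is stable under adjoints. By (b) and (c), each generator leaves $\Ran\J$ invariant and acts on it as $g_1(H_{0,\om})V_\om g_2(H_{0,\om})$. This proves the first claim. For the second, write $(\lambda-z)^{-1}=g_1(\lambda)g_2(\lambda)$ with $g_1,g_2\in C_0(\R)$ in each term of the series
$$
(H-z)^{-1}=\sum_{j\ge0}(H_0-z)^{-1}\big(-V(H_0-z)^{-1}\big)^j .
$$
\end{proof}

\section{Spectral analysis}

\subsection{Essential norms}\label{norms}

We first show that the norm of an element of $\AA$ can be tested on tubes.

\begin{Lemma}\label{loc}
For $A\in\AA$ and $\ep>0$ there is $b>0$ with the following property. Let $f\in L^2(\Xi)$ be a unit vector vanishing outside a Borel set $\Delta$. Then there are a Borel set $\Delta'\subset\Delta$ and a unit vector $f'$ vanishing outside $\Delta'$ such that
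$$
\|AG^*f'\|\ge\|AG^*f\|-\ep\qquad\hbox{and}\qquad\Delta'\subset\T(X,b)\quad\hbox{for every }X\in\Delta' .
$$
\end{Lemma}

\begin{proof}
For $\ell\ge1$, let $\beta_\ell$ be the uniform probability density on the ball of center $0$ and radius $\ell e^{L\ell}$. Set
$$
\chi_\ell(X,Y)=\Big(\frac1{2\ell}\int_{-\ell}^\ell\beta_\ell(Y-\Phi_tX)\,dt\Big)^{1/2}.
$$
Each $\chi_\ell(X,\cdot)^2$ is a probability density. Replacing $X$ by $\Phi_sX$ changes it by at most $|s|/\ell$ in $L^1$. Replacing $X$ by $X+Z$ changes it by at most $C|Z|/\ell$, because of the Lipschitz bound for $\Phi_t$. Since $(a-a')^2\le|a^2-a'^2|$ for $a,a'\ge0$, we get
\begin{equation}\label{folner}
\|\chi_\ell(X',\cdot)-\chi_\ell(X,\cdot)\|_{L^2}^2\le\ell^{-1}\big(|s|+C|X'-\Phi_sX|\big)\qquad\hbox{for all }s,X,X'.
\end{equation}

Define an isometry $S_\ell:L^2(\Xi)\to L^2(\Xi\times\Xi)$ by $(S_\ell f)(X,Y)=\chi_\ell(X,Y)f(X)$. The map $A\mapsto GAG^*$ is multiplicative, so the operators $A$ satisfying
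\begin{equation}\label{quasi}
\big\|(GAG^*\otimes1)S_\ell-S_\ell\,GAG^*\big\|\to0\qquad(\ell\to\infty)
\end{equation}
form a norm closed algebra. If $GAG^*$ has kernel $a(X',X)$, the operator in \eqref{quasi} has the $L^2(\Xi)$-valued kernel
$$
a(X',X)\big(\chi_\ell(X,\cdot)-\chi_\ell(X',\cdot)\big).
$$
For $A=e^{-isH_0}$, its norm is at most $C\ell^{-1/2}\<X'-\Phi_sX\>^{-2n-1}$, by \eqref{kernel} and \eqref{folner}. Since $\Phi_s$ preserves the measure, Schur's test gives \eqref{quasi}, locally uniformly in $s$. Integration in $s$ and density give it for $g(H_0)$, $g\in C_0(\R)$. For $A\in\Op[\BC(\Xi)]$ the same argument applies with $s=0$, by \eqref{weyl}. So \eqref{quasi} holds on $\AA$.

Choose $\ell$ such that the norm in \eqref{quasi} is at most $\ep$, and put $f_Y=\chi_\ell(\cdot,Y)f$. Then
$$
\int\|f_Y\|^2dY=1,\qquad\Big(\int\|AG^*f_Y\|^2dY\Big)^{1/2}\ge\|AG^*f\|-\ep .
$$
So for some $Y$ the vector $f'=f_Y/\|f_Y\|$ satisfies the required inequality. Let $\Delta'=\{X\in\Delta:\chi_\ell(X,Y)\ne0\}$. For $X,X'\in\Delta'$ there are $t,t'\in[-\ell,\ell]$ with $|\Phi_{t'}X'-\Phi_tX|\le2\ell e^{L\ell}$. Hence $|X'-\Phi_{t-t'}X|\le2\ell e^{2L\ell}$, and we can take $b=2\ell e^{2L\ell}$.
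\end{proof}

We write $\|A\|_\ess$ for the norm in the Calkin algebra. A maximum over the empty set is zero.

\begin{Theorem}\label{norm}
For every $A\in\AA$ one has $\|A\|_\ess=\max_{\om\in\Omega}\|\pi_\om(A)\|$.
\end{Theorem}

\begin{proof}
Proposition \ref{embed}(a) gives $\|\pi_\om(A)\|\le\|A\|_\ess$. We assume that $\alpha=\|A\|_\ess>0$ and construct $\om$ with $\|\pi_\om(A)\|\ge\alpha$.

The operator $G^*1_{\{|X|<k\}}$ is Hilbert--Schmidt, so $\|AG^*1_{\{|X|\ge k\}}\|\ge\alpha$. Choose a unit vector $f_{k,k+1}$, supported in $\Delta_{k,k+1}=\{|X|\ge k\}$, with $\|AG^*f_{k,k+1}\|\ge\alpha-2^{-k}$. Let $b_j$ be the constant of Lemma \ref{loc} for $\ep=2^{-j}$. We apply the lemma successively for $j=k,k-1,\dots,1$. This yields sets $\Delta_{k,j}\subset\Delta_{k,j+1}$ and unit vectors $f_{k,j}$ vanishing outside them. Pick $X_k\in\Delta_{k,1}$. Then $|X_k|\ge k$ and, for all $j\le k$,
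\begin{equation}\label{nest}
f_{k,j}\ \hbox{is supported in}\ \T(X_k,b_j),\qquad\|AG^*f_{k,j}\|\ge\alpha-2^{1-j}.
\end{equation}
These properties survive the passage to a subsequence. We also note that, with $g_\ep(\lambda)=(1+i\ep\lambda)^{-1}$, the definition of $\AA$ gives
\begin{equation}\label{unit}
\|A-Ag_\ep(H_0)\|\to0\qquad(\ep\to0).
\end{equation}

We claim that $|h(X_k)|/\<M_k\>$ is bounded. If not, we may assume that it tends to infinity. On $\T(X_k,b_j)$, both $\<\nabla h\>$ and $|h-h(X_k)|$ are at most $C_j\<M_k\>$. So, for fixed $j$, the infimum of $|h|/\<\nabla h\>$ on this tube tends to infinity. By Lemma \ref{ell}, the operator $h\<\nabla h\>^{-1}G\,g_\ep(H_0)^*$ is bounded. Taking adjoints, we get $\|g_\ep(H_0)G^*f_{k,j}\|\to0$ as $k\to\infty$. Then \eqref{unit} gives $\|AG^*f_{k,j}\|\to0$, which contradicts \eqref{nest} for large $j$.

After passing to a subsequence, either $M_k$ is bounded or $M_k\to\infty$. In the first case $\om=(X_k)$ is slow. In the second case, Lemma \ref{geo}(iii) allows us to move the points $X_k$, for large $k$, by bounded distances so as to get a fast sequence $\om$. Then \eqref{nest} still holds, with larger constants $b_j$.

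Fix $j$ and put $\psi=[G^*f_{k,j}]$. By Proposition \ref{embed}(d), the vector $[g_\ep(H_0)]\psi$ belongs to $\Ran\J$, and its norm is at most $1$. So $\|[Ag_\ep(H_0)]\psi\|\le\|\pi_\om(A)\|$ by Corollary \ref{pi}. Using \eqref{unit} and \eqref{nest}, we obtain
$$
\|\pi_\om(A)\|\ge\|[A]\psi\|\ge\alpha-2^{1-j}.
$$
Since $\om$ does not depend on $j$, the proof is complete.
\end{proof}

\subsection{Essential spectra}\label{spectra}

For a closed operator $H$, we denote by $\spe(H)$ the set of $\lambda\in\mathbb C$ such that $H-\lambda$ is not Fredholm. In the self-adjoint case this is the usual essential spectrum.

\begin{Theorem}\label{main}
Let $h\in S^{(2)}$.
\begin{enumerate}
\item[(i)] For $A\in\AA$, the operator $1+A$ is Fredholm if and only if $1+\pi_\om(A)$ is invertible for every $\om\in\Omega$.
\item[(ii)] For every $V\in\CC$, the operator $H=\Op(h)+V$ satisfies
$$
\spe(H)=\bigcup_{\om\in\Omega}\sp(H_\om).
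$$
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Let $f(s)=\max(1-s,0)$. An element $B$ of a unital $C^*$-algebra is invertible if and only if $\|f(B^*B)\|<1$ and $\|f(BB^*)\|<1$. For $B=1+A$, both $f(B^*B)$ and $f(BB^*)$ belong to $\AA$, because $f(1)=0$. Since the maximum in Theorem \ref{norm} is attained, their essential norms are less than $1$ exactly when their images under every $\pi_\om$ have norm less than $1$.

(ii) Fix $z$ with $|{\rm Im}\,z|>\|V\|$, and put $A=(z-\lambda)(H-z)^{-1}$. By Corollary \ref{pi},
$$
1+A=(H-\lambda)(H-z)^{-1},\qquad1+\pi_\om(A)=(H_\om-\lambda)(H_\om-z)^{-1},
$$
so the claim follows from (i).
\end{proof}

\begin{Remark}
If $h=0$, every diverging sequence is slow, and $\pi_\om(A)$ is the strong limit of $W(X_k)^*AW(X_k)$. Part (i), applied to resolvents, then covers all the operators affiliated to $\CC$, including the elliptic operators of any order.

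In the notation of \cite{Ma1}, let $V=\Op_\sigma(f)$, with $\sigma$ a point of the first kind in a dynamical system $(\Sigma,\Theta,\Xi)$. We make $\Sigma$ compact by adding a fixed point if necessary. Then $V_\om=\Op_{\sigma'}(f)$, where $\sigma'=\lim_k\Theta_{X_k}(\sigma)$ is a non-generic point of the quasi-orbit of $\sigma$. So every point of $\spe(V)$ lies in the spectrum of one of the asymptotic Hamiltonians of \cite[Thm.~3.7]{Ma1}.
\end{Remark}

We now describe the contribution of the fast sequences. If $\om$ is closed, let $B(t)$ be the solution, given by the Dyson series, of
$$
i\dot B=E_\om^*V_\om E_\om B,\qquad B(0)=1 .
$$
Thus $E_\om(t)B(t)$ is the propagator of $\Op(r_\om(t,\cdot))+V_\om(t)$. We call $\M_\om=\Gamma_\om E_\om(\tau)B(\tau)$ the {\it monodromy operator}.

\begin{Proposition}\label{mono}
If $\om$ is open, then $\sp(H_\om)+\R=\sp(H_\om)$. If $\om$ is closed, then
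$$
\sp(H_\om)=\{\lambda\in\mathbb C:\ e^{-i\lambda\tau}\in\sp(\M_\om)\}.
$$
\end{Proposition}

\begin{proof}
For all $s\in\R$ in the open case, and for $s\in\frac{2\pi}\tau\Z$ in the closed case, one has
\begin{equation}\label{gauge}
e^{-ist}H_\om e^{ist}=H_\om+s .
\end{equation}
This proves the first claim.

If $\om$ is closed, the substitution $u=E_\om Bw$ shows that $H_\om$ is similar to $-i\partial_t$ with the condition $w(0)=\M_\om w(\tau)$. For a solution of $(-i\partial_t-\lambda)w=f$, this condition reads
$$
(1-e^{i\lambda\tau}\M_\om)w(0)=i\M_\om\int_0^\tau e^{i\lambda(\tau-s)}f(s)\,ds .
$$
Since $\M_\om$ is invertible, the right hand side can be any vector of $\HH'$. The second claim follows.
\end{proof}

The next result determines which of our operators fall under \cite{Ma2,FH}.

\begin{Proposition}\label{affil}
Let $|{\rm Im}\,z|>\|V\|$. Then $(H-z)^{-1}\in\CC$ if and only if there is no fast sequence, that is, if and only if $\nabla h$ is bounded on $h^{-1}(0)$.
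\end{Proposition}

\begin{proof}
Suppose that $R=(H-z)^{-1}\in\CC$ and that $\om$ is fast. Then $(H_\om-z)^{-1}=\J^*[R]\J=R_\om$ is a multiplication operator. It commutes with $e^{ist}$, which contradicts \eqref{gauge}.

Conversely, suppose that $\nabla h$ is bounded on $h^{-1}(0)$. Then $\<\nabla h\>^2\le C(1+|h|)$ by Lemma \ref{geo}(iii). Lemma \ref{ell} for $a=h$ gives
$$
\|\<\nabla h\>G\phi\|\le C\|(H_0+i)\phi\|,\qquad\phi\in\SS .
$$
For $0<|Z|\le1$ we apply Lemma \ref{ell} to $a=(h(Z+\cdot)-h)/|Z|$. Its derivatives are bounded uniformly in $Z$, and $|a|\le C\<\nabla h\>$. We obtain
$$
\big\|\big(W(Z)^*H_0W(Z)-H_0\big)\phi\big\|\le C|Z|\,\|(H_0+i)\phi\| .
$$
By the resolvent identity, $Z\mapsto W(Z)^*(H_0-z)^{-1}W(Z)$ is norm continuous. So $(H_0-z)^{-1}\in\CC$, and the Neumann series gives $R\in\CC$.
\end{proof}

\begin{Corollary}\label{sa}
Let $h\in S^{(2)}$, let $V\in\CC$ be self-adjoint and let $H=\Op(h)+V$.
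\begin{enumerate}
\item[(i)] If there is an open fast sequence, then $\spe(H)=\R$.
\item[(ii)] If $\nabla h$ is unbounded on $h^{-1}(0)$, then $\spe(H)$ contains a set $\lambda+s\Z$ with $0<s\le L$. In particular, every component of $\R\setminus\spe(H)$ has length at most $L$.
\item[(iii)] The spectrum of $H$ is discrete if and only if $|h(X)|\to\infty$ as $|X|\to\infty$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Each $H_\om$ is self-adjoint, so its spectrum is real and not empty. Thus (i) and (ii) follow from Theorem \ref{main}, \eqref{gauge} and Lemma \ref{period}. For the same reason, $\spe(H)$ is empty exactly when $\Omega$ is empty. This is the case if $|h|\to\infty$. Otherwise $h$ is bounded along some diverging sequence. This sequence has a slow subsequence, or else Lemma \ref{geo}(iii) provides a fast sequence.
\end{proof}

\subsection{Some examples}\label{examples}

\begin{Example}\label{one}
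Let $n=1$. For fast $\om$ one has $r_\om=0$, because $r(t,0)=0$. Moreover $V_\om(t)$ and $\Gamma_\om$ are numbers. So $H_\om=-i\partial_t+V_\om(t)$, and in the closed case its spectrum is given by the Bohr--Sommerfeld rule
$$
\Gamma_\om\exp\Big(i\lambda\tau-i\int_0^\tau V_\om(t)\,dt\Big)=1 .
$$
For $h=\xi^2+x$ there is no slow sequence. The fast ones are open, since $x_k(t)=x_k+2\xi_kt-t^2$ with $|\xi_k|\to\infty$. Let $v\in\BC(\R)$ be complex valued and almost periodic, with mean $v_0$. Then $v(x_k(\cdot))$ tends weakly to $v_0$, and so
$$
\spe\big(D^2+Q+v(Q)\big)=v_0+\R .
$$
\end{Example}

\begin{Example}
Let $n=2$ and let $h=x_1\xi_2-x_2\xi_1$ be the angular momentum. Here $L=1$, $|\nabla h(X)|=|X|$ and $|\Phi_tX-X|=2|\sin(t/2)|\,|X|$. So every $\om\in\Omega$ is closed, and we can take $\tau_k=2\pi$. Since $r=0$ and $e^{-2\pi iH_0}=1$, \eqref{exact} gives $\Gamma_\om=1$.

Let $v\in\BC(\Xi)$ have vanishing oscillation, meaning that $\nabla v\to0$ at infinity. Then $V_\om(t)$ is the scalar weak limit of $v(X_k(t))$. Writing $v^\natural=\frac1{2\pi}\int_0^{2\pi}v\circ\Phi_t\,dt$, we get
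$$
\spe\big(\Op(h+v)\big)=\Z+\bigcap_{R>0}\overline{\{v^\natural(X):\ h(X)=0,\ |X|\ge R\}} .
$$
The case $v=0$ shows that the bound in Corollary \ref{sa}(ii) is attained.
\end{Example}

\begin{Example}
Let $w:\R^n\to\R$ have a Lipschitz gradient, and suppose that it is bounded from above but not from below. Then
$$
\spe(-\Delta+w+V)=\R\qquad\hbox{for every self-adjoint }V\in\CC .
$$
Indeed, by changing $V$ we may assume that $h=|\xi|^2+w(x)\in S^{(2)}$ and $w\le-1$. Then $|\nabla w|^2\le2L|w|$. So $|w|^{1/2}$ is Lipschitz, and it is comparable to $|\nabla h|$ on $h^{-1}(0)$.

Choose $x_k$ with $w(x_k)\to-\infty$. The metric $|w|\,dx^2$ is complete, so a minimizing geodesic ray starts from each $x_k$. By the Maupertuis principle, these rays are projections of trajectories of zero energy. Their initial points form a fast sequence.

Suppose that this sequence is closed. For $k$ in a set belonging to $\UU$, the arc $0\le t\le\tau_k$ has length $2\int_0^{\tau_k}|w(x_k(t))|\,dt\ge cM_k^2$. The straight segment joining its ends has length $O(M_k)$, which contradicts minimality. So the sequence is open, and Corollary \ref{sa}(i) applies.
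\end{Example}

\subsection{Optimality of the growth condition}\label{sharp}

Slow, fast and open sequences make sense for any smooth real symbol with a complete flow. When $n=1$ and $V=0$, the asymptotic Hamiltonian of an open sequence is $-i\partial_t$ in $L^2(\R)$, as in Example \ref{one}. The next result therefore shows that neither inclusion in Theorem \ref{main}(ii) tolerates any growth of the derivatives.

\begin{Proposition}
Let $n=1$ and let $\kappa:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There are smooth real symbols $h_1,h_2$ with complete flows, whose quantizations are essentially self-adjoint on $\SS$, such that $|\partial^\alpha h_j(X)|\le C_\alpha\kappa(|X|)$ for all $\alpha$, and:
\begin{enumerate}
\item[(i)] $h_1$ has an open fast sequence, but $0\notin\sp(\Op(h_1))$;
\item[(ii)] $h_2\to+\infty$ at infinity, so it has no slow or fast sequence, but $0\in\spe(\Op(h_2))$.
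\end{enumerate}
\end{Proposition}

\begin{proof}
Choose $R_1=0$ and $R_{k+1}\ge R_k+2k+2$ with $\kappa(R_{k+1}-1)\ge k+1$. Let $m$ be a smooth non-decreasing function on $[0,\infty)$, equal to $k$ on $[R_k,R_{k+1}-1]$, whose steps all have the same shape. Then $1\le m\le\kappa$, $m\to\infty$, and the derivatives of $m$ are bounded.

Both symbols will satisfy $|\partial^\alpha h_j(X)|\le C_\alpha m(|X|)\le C'_\alpha\<X\>$. Hence the flows are complete, and each $\Op(\partial^\alpha h_j)$ maps $\SS_1$ boundedly to $\HH$. So $\Op(h_j)$ is bounded relative to $Q^2+D^2$, and its commutator with $Q^2+D^2$ is a bounded form on $\SS_1$. By Nelson's commutator theorem \cite[Thm.~X.37]{RS}, it is essentially self-adjoint on $\SS$.

(i) The three terms of
$$
A=3\cos(\pi D)+\cos Q+\cos(\pi D+Q)
$$
anticommute pairwise. The unitary operators $u=e^{2\pi iD}$ and $v=e^{2iQ}$ commute, and $uv=e^{2i(\pi D+Q)}$. Hence
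\begin{align*}
A^2&\ge\cos^2(\pi D)+\cos^2Q+\cos^2(\pi D+Q)\\
&=\tfrac32+\tfrac12{\rm Re}\,(u+v+uv)=\tfrac34+\tfrac14|1+u+v^*|^2\ge\tfrac34 .
\end{align*}
Put $a(x)=(1+\ep m(|x|))^{1/2}$ and $a_\pm(x)=a(x\pm\pi/2)$, with $\ep>0$ so small that $a^2\le\frac54a_+a_-$. The symbol of $a(Q)Aa(Q)$ is
$$
h_1(x,\xi)=a_+a_-\big(3\cos\pi\xi+\cos(\pi\xi+x)\big)+a^2\cos x .
$$
Since $a\ge1$, we have $\|\Op(h_1)\phi\|\ge\frac{\sqrt3}2\|\phi\|$. So $0$ is not in the spectrum.

For each $x$, the function $h_1(x,\cdot)$ changes sign on $[0,1]$. At any zero of $h_1$ one has $|\cos\pi\xi|\le3/4$, and therefore
$$
|\dot x|=|\partial_\xi h_1|\ge\pi a_+a_-\big(\tfrac34\sqrt7-1\big)\ge a(x)^2 .
$$
So $x$ is monotone on every trajectory of zero energy, with speed at least $a(x)^2$. Since $a\to\infty$, any sequence of zeros with $x_k\to\infty$ is fast and open.

(ii) Let $\psi$ be the first excited state of the harmonic oscillator. The symbol of the projection onto $\psi$ is
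$$
p(X)=2(2|X|^2-1)e^{-|X|^2}\le4e^{-3/2}<\tfrac9{10}.
$$
Choose points $Y_k$ such that $m(|X|)=k$ for $|X-Y_k|\le k$. Let $0\le\chi\le1$ be smooth, supported in the unit ball and equal to $1$ for $|X|\le1/2$. Set
$$
h_2(X)=m(|X|)\Big(1-\sum_k\chi\big((X-Y_k)/k\big)\,p(X-Y_k)\Big).
$$
The terms have disjoint supports, so $h_2(X)\ge m(|X|)/10\to\infty$.

The function $d_k=h_2(Y_k+\cdot)-k(1-p)$ vanishes for $|Z|\le k/2$ and satisfies $|\partial^\alpha d_k(Z)|\le C_\alpha(k+|Z|)$. Thus $\<Z\>^{-2}d_k\to0$ in $\BC(\Xi)$, which implies $\Op(d_k)\psi\to0$. Since $\Op(1-p)\psi=0$, we get
$$
\|\Op(h_2)W(Y_k)\psi\|=\|\Op(d_k)\psi\|\to0 .
$$
The unit vectors $W(Y_k)\psi$ tend weakly to zero, so $0\in\spe(\Op(h_2))$.
\end{proof}

\end{document}
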